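\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{\bf On the Complexity Bound for $F(R)$ Gravity\\ and Hairy Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In $F(R)$ gravity the Wheeler--DeWitt action of the AdS-Schwarzschild black hole grows at late times at the rate $2M$. We prove that no static planar or spherical black hole of the same mass does better, in any dimension, provided the scalar potential admits a superpotential and the remaining matter obeys the dominant energy condition, with a Lagrangian not exceeding its energy density. Matter may fill the interior, and nothing is assumed about the singularity. The proof writes the difference between $2M$ and the rate as a sum of non-negative terms, which all vanish only for AdS-Schwarzschild. The result covers Einstein gravity, every $F$ with $F'>0$ and $F''>0$, and holographic RG flows and superconductors with a superpotential. The inequality extends to rotating and anisotropic solutions of cohomogeneity one. For neutral scalar hair we also prove a lower bound in terms of $TS$. Without a superpotential, the rate in pure $F(R)$ gravity can exceed $2M$ by any factor.
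\end{abstract}

\section{Introduction}

The on-shell action of a black hole carries information that the metric alone does not. Over the Euclidean section it gives the free energy \cite{GH}. According to the ``complexity=action'' (CA) proposal \cite{Brown1,Brown2}, its value $I$ on the Wheeler--DeWitt (WDW) patch gives the complexity of the boundary state, ${\cal C}=I/\pi\hbar$. The proposal came with a conjecture modelled on Lloyd's bound \cite{Lloyd},
\begin{equation}\label{lloyd}
\frac{\dd I}{\dd t}\le 2M ,
\end{equation}
with equality for the AdS-Schwarzschild black hole at late times. At finite times \eqref{lloyd} fails even for that black hole \cite{Carmi}, so the question concerns the late time rate.

Alishahiha, Faraji Astaneh, Naseh and Vahidinia \cite{AFNV} found that AdS-Schwarzschild still has the rate $2M$ in $F(R)$ and critical gravity. This was confirmed with the null boundary terms included \cite{JZ}. Further families of solutions have been treated in $F(R)$ gravity \cite{WYY,GWLL,SVZ} and in Lovelock and quadratic gravity \cite{CHM,GQK}. For black holes with two horizons there is a formula for the rate in a general theory \cite{HFL,Jiang}. These works compute the rate, but they do not decide whether $2M$ bounds it over the solutions of a given theory.

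Even for Einstein gravity the known answers are partial. Yang \cite{Yang} proved \eqref{lloyd} for static neutral black holes whose matter obeys the strong energy condition and lies entirely outside the horizon. This excludes hair and charges, which extend into the interior. With matter inside, the bound has been verified for many exact solutions \cite{AnPeng,LLMT}, and numerically for charged and neutral scalar hair \cite{Auzzi,LLXY}. Other exact solutions violate it \cite{FanGuo,LLMT}. In \cite{LLMT} the violation was related to the sign of a ``volume of the singularity'', which has to be computed from the solution. General bounds are available for the growth of volume \cite{YangV,EF} and of other extremal surfaces \cite{LiYang}. Those surfaces stay away from the singularity, whereas the action receives a finite contribution from it.

The purpose of this paper is to prove the late time bound under conditions on the theory rather than on the interior of the solution. They are the conditions of the positive energy theorem \cite{Boucher,Townsend}, together with the requirement that the matter Lagrangian not exceed the energy density. Writing $\Gamma$ for the late time rate, we show for all static planar and spherical black holes of $F(R)$ gravity with matter in $d+2\ge3$ dimensions that
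\begin{equation}\label{main}
\Gamma\le 2M,\qquad\text{with equality only for AdS-Schwarzschild.}
\end{equation}
To our knowledge this is new also for linear $F$. It follows from the exact identity \eqref{identity}, obtained by continuing through the horizon the quasi-local mass that underlies the positive energy theorem.

The paper is arranged as follows. Section two gives the rate of growth for a general static solution. Section three proves \eqref{main}, extends the inequality to rotating and anisotropic solutions, and treats examples. Section four gives a lower bound for neutral hair and shows that the condition on the potential cannot be dropped. We close with a discussion.

\section{CA for $F(R)$ gravity with matter}

Consider the action
\begin{equation}\label{action}
I=\frac1{16\pi G}\int \dd^{d+2}x\sqrt{-g}\,\big(F(R)+{\cal L}_m\big)+I_{\partial},
\end{equation}
where ${\cal L}_m$ is minimally coupled. The term $I_\partial$ consists of the Gibbons--Hawking, null and joint terms of Einstein gravity \cite{LMPS}, weighted by $\phi=F'(R)$ \cite{JZ}. We also include the null counterterm, built from the expansion of the Wald entropy density; it will not affect the late time rate. No boundary terms are added for the matter.

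We assume that $F$ is smooth with $F'>0$, and that either $F''$ never vanishes or $F$ is linear. The theory has an AdS vacuum of radius $\ell$, so that
\[
R_0=-\frac{(d+1)(d+2)}{\ell^2},\qquad F(R_0)=-\frac{2(d+1)}{\ell^2}F'(R_0).
\]
We set $F'(R_0)=1$ by rescaling $G$.

Let $V(\phi)=\phi R-F(R)$, so that $V'(\phi)=R$, and define
\begin{equation}\label{frame}
\tilde g=\phi^{2/d}g,\qquad \psi=\sqrt{\frac{2(d+1)}d}\,\log\phi,\qquad U_F=\phi^{-(d+2)/d}\,V .
\end{equation}
Then
\begin{equation}
\sqrt{-g}\,F(R)=\sqrt{-\tilde g}\,\Big(\tilde R-\frac12(\partial\psi)^2-U_F+\frac{2(d+1)}d\,\tilde\Box\log\phi\Big).
\end{equation}
On a non-null boundary the last term converts the weighted Gibbons--Hawking term into the ordinary one for $\tilde g$. It leaves a remainder on null boundaries and joints, to which we return below. We therefore work in the Einstein frame, drop the tildes, and write the Lagrangian as $R+{\cal L}$, where ${\cal L}$ includes the scalaron $\psi$. The stress tensor is normalized by $G_{\mu\nu}=\frac12T_{\mu\nu}$.

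A static black hole has the metric
\begin{equation}\label{metric}
\dd s^2=-N^2f\,\dd t^2+\frac{\dd r^2}{f}+r^2\dd\Sigma_k^2,\qquad k=0,1,
\end{equation}
with $N>0$, and $N\to1$, $f/r^2\to\ell^{-2}$ at infinity. For $d=1$ we take $k=0$. Using the area radius is no restriction under the null energy condition, since $r$ is then concave, and hence strictly decreasing, along light rays sent in from the boundary. The largest zero $r_h$ of $f$ is assumed simple, and the fields are smooth across it in ingoing coordinates. We denote by $r_s<r<r_h$ the largest interval on which the solution is smooth and $f<0$. The end point $r_s$ may be an inner horizon or a singularity of any kind.

Let $\Omega$ be the volume of $\Sigma_k$, let $\rho=-T^t{}_t$ and $p=T^r{}_r$, and put
\begin{equation}
c=\frac{\Omega}{16\pi G},\qquad w=-Nfr^{d-1},\qquad {\cal K}=\frac{r^d}{N}(N^2f)' .
\end{equation}
Two of the Einstein equations are
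\begin{equation}\label{eom}
d\,\big[r^{d-1}(k-f)\big]'=r^d\rho,\qquad 2d\,fN'=rN(\rho+p).
\end{equation}
Moreover $2Nr^dR^t{}_t=-{\cal K}'$. Since $R=2R^t{}_t-2G^t{}_t$, the on-shell bulk integrand is
\begin{equation}
Nr^d(R+{\cal L})=Nr^d(\rho+{\cal L})-{\cal K}' .
\end{equation}

We cut the WDW patch off at large $r$ and at a spacelike surface $r=r_c$, with $r_s<r_c<r_h$. Let $t=t_L+t_R$ and $\dd r_*=\dd r/(Nf)$. For large $t$ the future light sheets end on $r=r_c$, and the past ones meet at a radius $r_m$ given by $r_*(r_m)=\text{const}-t/2$. Thus $\dot r_m=-Nf/2$ and $r_m\to r_h$.

At fixed $r$, the range of Killing time inside the patch grows at unit rate in the future interior. It shrinks at unit rate in the past interior, where $r_m<r<r_h$, and it is constant outside. Hence
\begin{equation}
\dot I_{\rm bulk}=c\int_{r_c}^{r_m}Nr^d(\rho+{\cal L})\,\dd r-c\,{\cal K}(r_m)+c\,{\cal K}(r_c).
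\end{equation}
The Gibbons--Hawking term at $r_c$ gives
\begin{equation}
\dot I_{\rm GH}=2c\sqrt{-f}\,\big(Nr^d\sqrt{-f}\big)'\Big|_{r_c}=c\,\big(2d\,w-{\cal K}\big)\Big|_{r_c}.
\end{equation}
We take the affine null normals $\alpha(\dd t\pm\dd r_*)$, whose expansions have magnitude $d\alpha/(Nr)$. The only other time dependent terms are the joint at $r_m$ and the counterterm on the past sheets,
\begin{equation}
I_{\rm joint}+I_{\rm ct}=-2c\,r^d\log\frac{N^2|f|}{\alpha^2}\bigg|_{r_m}+4c\,d\int_{r_m}r^{d-1}\log\frac{d\,\alpha\,\ell_{\rm ct}}{Nr}\,\dd r+\text{const}.
\end{equation}
Adding the derivatives, ${\cal K}$ cancels at both ends and we find
\begin{equation}\label{fulltime}
\frac{\dd I}{\dd t}=2cd\,w(r_c)+c\int_{r_c}^{r_m}Nr^d(\rho+{\cal L})\,\dd r-cd\,w\log\frac{d^2\ell_{\rm ct}^2|f|}{r^2}\bigg|_{r_m}.
\end{equation}

The remainder from the change of frame consists of multiples of $r^d\log\phi$ at the joints, and of $\int r^d\,\dd\log\phi$ and $\int\log\phi\,\dd(r^d)$ along the light sheets. It depends on time only through a smooth function of $r_m$. Its derivative is therefore proportional to $f(r_m)$ and vanishes at late times, as does the last term of \eqref{fulltime}. In either frame the late time rate is thus
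\begin{equation}\label{rate}
\Gamma(r_c)=2cd\,w(r_c)+c\int_{r_c}^{r_h}Nr^d(\rho+{\cal L})\,\dd r,\qquad \Gamma\equiv\limsup_{r_c\to r_s}\Gamma(r_c).
\end{equation}
For Einstein--Maxwell--dilaton theories this is the formula of Fan and Guo \cite{FanGuo}.

For a spacelike singularity, \eqref{rate} is the usual prescription. The limits in $t$ and $r_c$ commute, because $\dd I/\dd t-\Gamma(r_c)$ does not depend on $r_c$. For a regular inner horizon the uncut patch has a future joint in place of the cutoff surface. That joint is treated like the past one, and since $w(r_s)=0$ the result is again $\Gamma$. In any other case we take \eqref{rate} as the definition of the rate.

\section{The bound on the complexity growth}

\subsection{Static solutions}

Let $\psi^I$ now denote the scalaron together with any matter scalars that we choose to single out. Their kinetic metric is positive definite, and we use it for norms, dot products and the gradient $\nabla$ on field space. They approach a vacuum $\psi_0$ at infinity, where their potential takes the value $U(\psi_0)=-d(d+1)/\ell^2$. If they are charged we use the gauge $A_r=0$. We separate their radial gradient and their potential from everything else,
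\begin{equation}\label{split}
{\cal L}=-\frac f2|\psi'|^2-U+\hat{\cal L},\qquad
\rho=\frac f2|\psi'|^2+U+\hat\rho,\qquad
p=\frac f2|\psi'|^2-U+\hat p .
\end{equation}
The remaining stress tensor is $\hat T^\mu{}_\nu={\rm diag}(-\hat\rho,\hat p,\hat p_\perp,\dots,\hat p_\perp)$. Its energy density is $\hat\varepsilon=\hat\rho$ outside the horizon and $\hat\varepsilon=-\hat p$ inside, where $r$ is the time. We make two assumptions.

\begin{itemize}
\item[(A)] There is a gauge invariant $C^2$ function $W$ on field space, with $W(\psi_0)=1/\ell$, such that
\begin{equation}\label{super}
Y\equiv U-2d^2|\nabla W|^2+d(d+1)W^2\ge0 .
\end{equation}
We call $W$ a superpotential, although equality is not required.
\item[(B)] The remaining matter satisfies $|\hat\rho|,|\hat p|,|\hat p_\perp|\le\hat\varepsilon$ and $\hat{\cal L}\le\hat\varepsilon$.
\end{itemize}
By the symmetry of the solution we mean that $W$ and the terms in \eqref{split} depend on $r$ only.

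Assumption (A) and the first part of (B), which is the dominant energy condition, are the standard sufficient conditions for positive energy \cite{Boucher,Townsend}. The second part of (B) holds whenever $\hat{\cal L}=K-P$ and $\hat\varepsilon=K+P$ with $P\ge0$. Thus (B) holds for Maxwell, Yang--Mills, Proca and form fields with positive, possibly scalar dependent, couplings. It also holds for further scalars with non-negative potential, and for the covariant derivatives of $\psi^I$ along $t$ and $\Sigma_k$.

We introduce the function
\begin{equation}\label{H}
H(r)=N\big[r^{d+1}W^2+r^{d-1}(k-f)\big]=w+N\big(k\,r^{d-1}+r^{d+1}W^2\big).
\end{equation}
The bracket is the familiar mass function of the superpotential proofs of positive energy, see for example \cite{FHR}. The mass of the black hole, which we assume finite, is
\begin{equation}\label{mass}
M=cd\,\lim_{r\to\infty}H(r).
\end{equation}

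Let us compare this with the usual definitions. By \eqref{super}, $\nabla W(\psi_0)=0$. So if $\psi-\psi_0=o(r^{-(d+1)/2})$, then $M=cd\,\mu$, where $f=r^2/\ell^2+k-\mu/r^{d-1}+\dots$. This is the standard mass, and for AdS-Schwarzschild it is the mass used in \cite{AFNV}. For a black brane with a scalar source, the Brown--York energy with the counterterm $-\frac d{8\pi G}\int\sqrt{-h}\,W$ is
\[
2cd\,Nr^{d-1}\sqrt f\,\big(rW-\sqrt f\big)=cd\,H\,\frac{2\sqrt f}{rW+\sqrt f}\;\longrightarrow\;M .
\]
Thus $M$ is the renormalized energy. When $Y=0$ it is measured from the zero temperature flow $f=r^2W^2$ generated by $W$.

We now differentiate $H$. Set $\tau=(\hat\rho+\hat p)/f$. The dominant energy condition gives $\hat\rho+\hat p\ge0$ outside the horizon and $\hat\rho+\hat p\le0$ inside, so $\tau\ge0$ on both sides. From \eqref{eom} and \eqref{split},
\begin{equation}\label{Neq}
2d\,\frac{N'}N=r\big(|\psi'|^2+\tau\big),\qquad 2\rho=f\big(|\psi'|^2+\tau\big)+2U+\hat\rho-\hat p .
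\end{equation}
The first equation shows that $\tau$ is regular at $r_h$ and that $N$ is non-decreasing. Using it and the first equation of \eqref{eom}, we get
\[
\frac{2d\,H'}{Nr^d}=\big(|\psi'|^2+\tau\big)\big(r^2W^2+k-f\big)+2d(d+1)W^2+4d\,rW\,\nabla W\!\cdot\psi'+2\rho .
\]
On inserting $2\rho$ from \eqref{Neq}, the terms proportional to $f$ cancel. This is why the argument survives the change of sign of $f$ at the horizon. Eliminating $U$ by \eqref{super} completes a square,
\begin{gather}
2d\,H'=Nr^d\big({\cal D}+\hat\rho-\hat p\big),\label{Hprime}\\
{\cal D}=\big|rW\psi'+2d\,\nabla W\big|^2+k|\psi'|^2+\big(k+r^2W^2\big)\tau+2Y\;\ge\;0 .\label{D}
\end{gather}

Integrate \eqref{Hprime} from $r_c$ to infinity and subtract \eqref{rate}, noting that $\rho+{\cal L}=\hat\rho+\hat{\cal L}$. Inside the horizon $(\hat\rho-\hat p)-(\hat\rho+\hat{\cal L})=\hat\varepsilon-\hat{\cal L}$. We arrive at
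\begin{equation}\label{identity}
\boxed{\begin{aligned}
\frac{2M-\Gamma(r_c)}{c}={}&2d\,N\big(k\,r^{d-1}+r^{d+1}W^2\big)\Big|_{r_c}+\int_{r_c}^\infty Nr^d\,{\cal D}\,\dd r\\
&+\int_{r_h}^\infty Nr^d(\hat\rho-\hat p)\,\dd r+\int_{r_c}^{r_h}Nr^d(\hat\varepsilon-\hat{\cal L})\,\dd r .
\end{aligned}}
\end{equation}
Each of the four terms is non-negative. We have proved the following.

\medskip\noindent
{\it Under {\rm (A)} and {\rm (B)}, every black hole \eqref{metric} satisfies $\Gamma(r_c)\le2M$ for every cutoff $r_c$. In particular $\Gamma\le2M$.}
\medskip

Electric charge strengthens the bound. Suppose $\hat{\cal L}$ is the sum of $-\frac14Z(\psi){\cal F}^2$, with $Z>0$, and of neutral matter obeying (B). Then $Q=c\,r^dZA_t'/N$ is constant. The electric field contributes $ZA_t'^2/N^2$ to $\hat\rho-\hat p$, and the third term of \eqref{identity} gives
\begin{equation}\label{charged}
\Gamma\le2M-\Phi Q,\qquad \Phi=A_t(\infty)-A_t(r_h).
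\end{equation}
Several gauge fields give a sum of such terms. The coefficient of $\Phi Q$ is optimal. Indeed, for the planar Reissner--Nordstr\"om solution with $d\ge2$, the identity gives $2M-\Phi Q-\Gamma=2cd\,r_-^{d+1}/\ell^2$. At fixed mass and small charge $r_-^{d-1}=O(Q^2)$, so this difference is $o(\Phi Q)$.

\subsection{Saturation}

We need one more consequence of the field equations. Wherever $\hat T_{\mu\nu}=0$ one has $R^t{}_t=U/d$. Together with \eqref{eom} this gives
\begin{equation}\label{weq}
{\cal K}'=-\frac2dNr^dU,\qquad w'=\frac1dNr^dU-(d-1)kNr^{d-2}.
\end{equation}
Consequently the standard scaling charge obeys
\begin{equation}\label{Q}
{\cal Q}\equiv{\cal K}+2w=-\frac{r^{d+2}}N\Big(\frac{Nw}{r^{d+1}}\Big)',\qquad {\cal Q}'=-2(d-1)kNr^{d-2}.
\end{equation}

Suppose now that $\Gamma=2M$. The integrals in \eqref{identity} do not decrease as $r_c\to r_s$, so they all vanish. Thus ${\cal D}=0$ for $r>r_s$, and $\hat\rho=\hat p$ for $r>r_h$.

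On the largest interval $(r_1,\infty)$ where $W\neq0$, the condition ${\cal D}=0$ gives $\tau=0$ and
\begin{equation}\label{flow}
rW\psi'=-2d\,\nabla W .
\end{equation}
With \eqref{Neq} this implies $(NW)'=0$, so $W=1/(\ell N)\ge1/\ell$. Hence $W$ never reaches zero, and these relations hold for all $r>r_s$. Outside the horizon we now have $\hat\rho=\hat p=0$, and so $\hat T_{\mu\nu}=0$ by (B).

If $k=1$, then ${\cal D}=0$ gives $\psi'=0$ at once. If $k=0$, then by \eqref{Hprime} $H$ equals a constant $\mu$ outside the horizon, and $\mu=H(r_h)>0$. Therefore $Nw=\mu N-r^{d+1}/\ell^2$, and \eqref{Q} becomes
\[
{\cal Q}=\mu\Big(d+1-\frac{rN'}N\Big)=\text{const}.
\]
So $rN'/N$ is constant, and the constant is zero because $N\to1$. Thus $\psi=\psi_0$ outside. By uniqueness for the first order equation \eqref{flow}, $\psi=\psi_0$ inside as well.

In both cases $N=1$, and $\hat T_{\mu\nu}$ is conserved by itself. Since $\hat\rho+\hat p=0$, conservation reads $\hat p'=d(\hat p_\perp-\hat p)/r$. By (B) we have $|\hat p'|\le2d|\hat p|/r$ inside, and $\hat p(r_h)=0$ forces $\hat p=0$. The solution is therefore AdS-Schwarzschild, with $\phi=1$. Conversely, that solution has $w=\mu-kr^{d-1}-r^{d+1}/\ell^2$, and \eqref{rate} gives $\Gamma=2M$, which is the $F(R)$ result of \cite{AFNV}. This completes the proof of \eqref{main}.

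\subsection{Rotating and anisotropic solutions}

The inequality extends to metrics of the form
\begin{equation}\label{rot}
\dd s^2=-N^2f\,\dd t^2+\frac{\dd r^2}f+r^2\sigma_{ij}\,(\dd x^i+\omega^i\dd t)(\dd x^j+\omega^j\dd t).
\end{equation}
Here $\sigma(r)$ and $\omega(r)$ are metrics and vector fields on a closed manifold $\Sigma$, invariant under a transitive group. The radius is defined so that the volume form of $\sigma$ does not depend on $r$. At infinity $\sigma$ tends to $\dd\Sigma_k^2$ and $\omega$ to zero with the standard fall-off, so that \eqref{mass} is still the Brown--York energy.

We assume that the scalar curvature of $\sigma$ satisfies $R_\sigma\le d(d-1)k$. This is automatic for $d=1$ and for flat tori. It also holds for the squashed spheres $S^{2j+1}$ of black holes with equal angular momenta. If the Hopf fibre is scaled by $\lambda$, the curvature at fixed volume is $\lambda^{2/(2j+1)}\big(4j(j+1)-2j\lambda^2\big)$, which is largest at $\lambda=1$.

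With $\pounds$ the Lie derivative on $\Sigma$, define the non-negative quantities
\begin{equation}
a_1=\frac{|\sigma'|_\sigma^2}4,\qquad a_2=\frac{|\pounds_\omega\sigma|_\sigma^2}{4N^2f^2},\qquad a_3=\frac{r^2|\omega'|_\sigma^2}{2N^2},\qquad a_4=\frac{d(d-1)k-R_\sigma}{r^2}.
\end{equation}
We take the matter components, and assumption (B), in the orthonormal frame adapted to \eqref{rot}. The Gauss equations for the surfaces of constant $t$ and of constant $r$ then give \eqref{eom} with
\[
\hat\rho\to\hat\rho+f(a_1+a_2)+a_3+a_4,\qquad \hat p\to\hat p+f(a_1+a_2)-a_3-a_4 .
\]
The Ricci scalar differs from that of \eqref{metric} by $f(a_2-a_1)+a_3-a_4$, which we absorb in $\hat{\cal L}$. The surfaces $t\pm r_*=\text{const}$ remain null, and the boundary terms of section two are unchanged because $\omega$ preserves the volume form. Hence \eqref{identity} holds with these replacements.

The replacements add $2(a_1+a_2)$ to $\tau$ and $2(a_3+a_4)$ to $\hat\rho-\hat p$. Inside the horizon they add $2|f|a_2+2a_4$ to $\hat\varepsilon-\hat{\cal L}$. All of these are non-negative, so {\it $\Gamma\le2M$ holds for the black holes \eqref{rot} as well.}

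As a check, the rotating BTZ solution has $|\omega|=4GJ/r^2$. Equation \eqref{rate} gives $\Gamma=c\int_{r_-}^{r_+}r^3\omega'^2\dd r=2\sqrt{M^2-J^2/\ell^2}$, as in \cite{Brown2}.

\subsection{Examples}

{\it Convex $F$.} Suppose $F'>0$ and $F''>0$, the usual viability conditions. Then $V$ is convex. Put $s=(d+2)/d$. The vacuum conditions give $V(1)=-d(d+1)/\ell^2<0$ and $V'(1)=sV(1)$, and therefore
\[
V(\phi)\ge V(1)\big[1+s(\phi-1)\big]\ge V(1)\,\phi^s .
\]
So $U_F\ge-d(d+1)/\ell^2$, and (A) holds with $W=1/\ell$. Condition (B) is unchanged by the rescaling \eqref{frame}. Hence {\it \eqref{main} holds in every increasing, strictly convex $F(R)$ theory with an AdS vacuum, coupled to any matter obeying {\rm (B)}.}

\medskip\noindent
{\it Massive scalars.} In Einstein gravity take a real or charged scalar with $U=-d(d+1)/\ell^2+\frac12m^2|\psi|^2$, where $m^2\ell^2=\Delta(\Delta-d-1)$ and $\Delta\ge0$. This allows every mass down to the Breitenlohner--Freedman bound, including the negative values of $m^2$ that violate the dominant energy condition. The choice
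\begin{equation}
\ell^2W^2=1+\frac{\Delta}{2d}|\psi|^2\qquad\text{gives}\qquad Y=\frac{\Delta^2|\psi|^2}{2\ell^2}\Big(1-\frac1{\ell^2W^2}\Big)\ge0 .
\end{equation}
The bound thus holds for the minimal holographic superconductor. For black holes with charged scalar hair it had been observed numerically in \cite{Auzzi}.

A source is included by taking the smaller root $\Delta$. For example, let $d=2$, $\ell=1$ and $m^2=-2$, with $\psi=\psi_1/r+\psi_2/r^2+\dots$ and $f=r^2+\psi_1^2/4+f_3/r+\dots$. Then $\Delta=1$ gives $M=c(\psi_1\psi_2-2f_3)$. This is the energy in standard quantization, for which the bound was found numerically in \cite{LLXY}.

\medskip\noindent
{\it A supergravity check.} The charged dilaton black hole studied in \cite{AnPeng} has $d=2$, $k=1$ and $U=-(4+2\cosh\psi)/\ell^2$, so that $W=\cosh(\psi/2)/\ell$ and $Y=0$. With $G=1$ and dilaton charge $D$, the solution has $\sinh(\psi/2)=-D/r$ and $N=r/\sqrt{r^2+D^2}$. The square in \eqref{D} vanishes, as do $\tau$ and $\hat\varepsilon-\hat{\cal L}$. The first term of \eqref{identity} tends to zero as $r_c\to0$. What remains is
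\[
2M-\Gamma=\Phi Q+\frac14\int_0^\infty Nr^2\psi'^2\,\dd r=\Phi Q+\int_0^\infty\frac{D^2\,r\,\dd r}{(r^2+D^2)^{3/2}}=\Phi Q+D,
\]
in agreement with the direct computation \cite{AnPeng}.

\section{CA for neutral hair}

\subsection{A lower bound}

Let us now consider pure $F(R)$ gravity, possibly with further neutral scalars, so that $\hat{\cal L}=0$ and $\hat T_{\mu\nu}=0$. For the moment we do not assume (A). By \eqref{rate}, $\Gamma(r_c)=2cd\,w(r_c)$. At the horizon $c\,{\cal Q}=c\,{\cal K}=TS$, where $S=\Omega r_h^d/4G$ is the Wald entropy. By \eqref{Q}, $c\,{\cal Q}\ge TS$ in the interior. Integrating the definition of ${\cal Q}$ from the horizon gives
\[
w(r)=r^{d+1}\int_r^{r_h}\frac{N(x)}{N(r)}\,\frac{{\cal Q}(x)}{x^{d+2}}\,\dd x .
\]
Since $N$ is non-decreasing,
\begin{equation}\label{lower}
\Gamma(r_c)\ge\frac{2d}{d+1}\,TS\,\Big[1-\Big(\frac{r_c}{r_h}\Big)^{d+1}\Big].
\end{equation}

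Suppose in addition that (A) holds and that the field space is complete. For pure $F(R)$ gravity completeness means that $F'$ takes all positive values. We claim that $r_s=0$. Write ${\cal Q}=(d+1)w-rw'-rwN'/N$, and use \eqref{Neq}, \eqref{weq} and $U\ge-d(d+1)W^2$. In the interior this gives
\[
\frac{w\,r^2|\psi'|^2}{2d}=(d+1)w-rw'-{\cal Q}\le(d+1)H\le\frac{(d+1)M}{cd}.
\]
Near $r_s$ the function $w$ is bounded above by $H$, and bounded away from zero by \eqref{lower}. If $r_s$ were positive, then $\psi'$, $\psi$, $\log N$ and $\log w$ would all stay bounded. The solution would then extend past $r_s$ with $f<0$, contrary to the definition of $r_s$. We conclude that
\begin{equation}\label{sandwich}
\frac{2d}{d+1}\,TS\;\le\;\Gamma\;\le\;2M .
\end{equation}
Thus the rate of a thermal RG flow lies between two boundary quantities, which coincide for the AdS-Schwarzschild brane.

\subsection{Violation without a superpotential}

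Take $k=0$ and suppose that $r\psi'$ falls off like a power faster than $r^{-(d+1)/2}$. Then $N=1+o(r^{-d-1})$. Evaluating the constant ${\cal Q}$ at infinity shows that the standard mass is $M=d\,TS/(d+1)$. If the interior reaches $r=0$, then \eqref{lower} gives $\Gamma\ge2M$. So for source-free neutral branes $2M$ is a lower bound, and without (A) nothing keeps the rate down to it.

Fan and Guo \cite{FanGuo} found arbitrarily large values of $\Gamma/M$ for the Einstein--scalar branes of Fan and Chen \cite{FanChen}. We now show that a subfamily of these solves pure $F(R)$ theories. Set $\ell=1$, $n=d+1$ and $r^{-n}=\sinh u$. For $0<\kappa\le1$ take
\begin{equation}
N=\cosh^{-\kappa}u,\qquad \frac{N^2f}{r^2}=1-\frac{{\cal J}(u)}n,\qquad {\cal J}=\int_0^u\cosh^{1-\kappa}x\,\dd x,\qquad \psi=\sqrt{\frac{2d\kappa}n}\;u .
\end{equation}
These functions satisfy the first equation of \eqref{Neq}, and \eqref{Q} with ${\cal Q}=1$. They satisfy \eqref{weq} for the potential $U=-dn\,{\cal Y}(u)$, where
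\begin{equation}
{\cal Y}=\Big(1-\frac{\cal J}n\Big)\cosh^{2\kappa}u\,\big(1-\kappa\tanh^2u\big)+\frac1n\sinh u\,\cosh^\kappa u .
\end{equation}
The scalar equation then follows from the Bianchi identity. The mass is $M=cd/n$. As $r\to0$ we have
\[
w=\Big(\frac{\cal J}n-1\Big)\frac{\cosh^\kappa u}{\sinh u}\;\longrightarrow\;\frac1{n(1-\kappa)},
\]
where the limit is infinite for $\kappa=1$.

The potential $U$ comes from a function $F$ provided $V=\phi^{(d+2)/d}U$ has $V''\ne0$. Differentiating ${\cal Y}$ gives
\[
{\cal Y}_u=2\kappa\cosh^{2\kappa}u\,\tanh^3u\,\Big(1-\kappa+\frac{{\cal Z}}n\Big),\qquad {\cal Z}=\frac{\cosh^{2-\kappa}u}{\sinh u}-(1-\kappa){\cal J},\qquad {\cal Z}_u=-\frac{\cosh^{1-\kappa}u}{\sinh^2u}.
\]
Writing $\cosh x=\sinh x+e^{-x}$ in the integral shows that $(1-\kappa){\cal J}\le\cosh^{1-\kappa}u-\kappa$, so ${\cal Z}\ge\kappa$. Hence ${\cal Y}_u\ge0$ and ${\cal Y}\ge1$ for $u\ge0$. The only negative term in ${\cal Y}_{uu}$ is the one containing ${\cal Z}_u$, and it gives ${\cal Y}_{uu}\ge-2\kappa/n$. Since $\log\phi=d\sqrt\kappa\,u/n$, we obtain
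\[
\phi^2V''=-\frac nd\,\phi^{(d+2)/d}\Big[2(d+2){\cal Y}+\frac{(d+4)n}{\sqrt\kappa}\,{\cal Y}_u+\frac{n^2}\kappa\,{\cal Y}_{uu}\Big].
\]
The bracket is at least $2(d+2)-2n=2$. So $V''<0$ on the range $\phi\ge1$ explored by the solution, and we continue $V$ smoothly to $0<\phi<1$ with $V''<0$.

The Legendre transform $F(R)=\phi R-V$, with $R=V'(\phi)$, is then smooth and has $F'=\phi>0$. Since ${\cal Y}=1+O(u^3)$, the scalaron is massless, and the vacuum has neither a ghost nor a tachyon. In this pure $F(R)$ theory the black brane above has
\begin{equation}
\Gamma=\frac{2M}{1-\kappa},
\end{equation}
which takes every value in $(2M,\infty]$. Assumption (A) therefore cannot be replaced by linear stability of the vacuum, even at the cost of changing the factor $2$.

\section{Discussions}

We have shown that the late time action growth of a static planar or spherical black hole is at most $2M$, in $F(R)$ gravity with matter satisfying (A) and (B). The value found in \cite{AFNV} for AdS-Schwarzschild is thus the maximum over all such black holes, and no other attains it. The identity \eqref{identity} also shows what lowers the rate: electric, magnetic and rotational energy, and any departure of the scalars from the first order flow of $W$. Because the identity holds at every cutoff, it does not matter how the interior ends.

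The restriction to late times is necessary \cite{Carmi}, and so is the restriction to $k\ge0$, since charged hyperbolic black holes violate the bound \cite{LLMT}. Section four shows that (A) cannot be dropped. The definition of the energy matters as well. With alternative or mixed boundary conditions the energy differs from \eqref{mass} by a boundary term, and our result bounds the rate by that energy when the term is non-negative. For the violations reported with $k\ge0$ in Einstein--scalar theories \cite{FanGuo,LLMT,LLXY}, it follows that either no superpotential exists, or the energy used there is smaller than \eqref{mass}.

Our argument does not cover critical gravity, whose massive spin-2 mode does not satisfy the energy conditions used here. Nor does it cover Chern--Simons couplings, or black holes with less symmetry than \eqref{rot}. The positive energy theorem itself needs no symmetry, so it would be interesting to know whether \eqref{identity} has a spinorial version valid for all stationary black holes.

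\end{document}
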